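\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pd}{\mathcal P_2}
\newcommand{\Wd}{\mathcal W_2}
\newcommand{\Ent}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Res}{\mathcal R}
\newcommand{\bW}{\mathbf W}
\newcommand{\bz}{\mathbf z}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\dv}{div}

\title[Monotone solutions with idiosyncratic noise]{Monotone solutions of $L^2$-monotone master equations with idiosyncratic noise and merely continuous coefficients}
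\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Meynard's monotone solutions of the master equation of displacement monotone mean field games, and of general $L^2$-monotone mean field forward backward systems. The idiosyncratic noise is non-degenerate and an additive common noise is allowed. We prove uniqueness for all continuous $L^2$-monotone coefficients with linear growth, which settles a question left open by Meynard. We prove existence, with no regularity beyond continuity, when the drift is strictly monotone and coercive in the adjoint variable, and also when the system is strongly monotone in the state. For games, the first case covers $C^1$ Hamiltonians which are strictly convex and grow quadratically in the momentum. An explicit game shows that monotonicity alone does not imply existence, and that strict convexity cannot be replaced by convexity.
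\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}
The master equation of a mean field game (MFG) \cite{LL,CDLL} describes the value of a player in terms of time, of the player's state and of the distribution of the population. On long horizons it is usually solved under a monotonicity assumption. Under displacement monotonicity, classical solutions were constructed in \cite{GMMZ,BMM}, and in \cite{JM} for games of controls, for data which are differentiable in the measure. For Lipschitz data, forward backward systems are solved in \cite{ARY} and weaker notions of solution are developed in \cite{MZ,BLL}. The recent paper \cite{LLMW} proves well-posedness, and the equivalence of several of these notions, still for Lipschitz data.

Monotone solutions, introduced by Bertucci \cite{B1,B2} (see also \cite{CS}), make sense for functions which are only continuous. Meynard \cite{M} adapted them to displacement monotonicity, and his paper is the closest to ours. Without idiosyncratic noise he proves uniqueness for continuous coefficients. With idiosyncratic noise he proves it only when some solution is a limit of Lipschitz solutions, and leaves the general case open \cite[Section 5]{M}. His existence theorems need a quantitative form of monotonicity, one-sided Lipschitz or H\"older bounds on the coefficients, and a modulus of continuity in the measure. We know of no later work which removes these restrictions.

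\subsection{Setting and motivation}
Throughout, $\sigma>0$ and $\beta\ge0$ are the intensities of the idiosyncratic and of the common noise. The unknown $W:[0,T]\times\R^d\times\Pd(\R^d)\to\R^d$ solves
\begin{equation}\label{ME}
\left\{\begin{aligned}
&\partial_tW+F(t,x,\mu,W)\cdot\nabla_xW+\int F(t,y,\mu,W(t,y,\mu))\cdot D_\mu W(t,x,\mu,y)\,\mu(dy)\\
&\quad-(\sigma+\beta)\Big(\Delta_xW+\int\dv_yD_\mu W\,d\mu\Big)-2\beta\int\dv_xD_\mu W\,d\mu\\
&\quad-\beta\iint\operatorname{Tr}D^2_{\mu\mu}W\,d\mu\,d\mu=G(t,x,\mu,W),\\
&W(0,\cdot)=W_0 .
\end{aligned}\right.
\end{equation}
For a game with Hamiltonian $H$ and terminal cost $U_0$, one has $F=D_pH$, $G=-D_xH$, $W_0=\nabla_xU_0$, and $W$ is the gradient of the value. We do not assume this structure. The characteristics of \eqref{ME} with horizon $t$ are
\begin{equation}\label{FB}
\left\{\begin{aligned}
X_s&=X_0-\int_0^sF(t-r,X_r,\mu_r,U_r)\,dr+N_s,\qquad N_s=\sqrt{2\sigma}B_s+\sqrt{2\beta}B^0_s,\\
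U_s&=\E\Big[W_0(X_t,\mu_t)+\int_s^tG(t-r,X_r,\mu_r,U_r)\,dr\,\Big|\,\mathcal F_s\Big],\qquad\mu_s=\mathcal L(X_s|B^0).
\end{aligned}\right.
\end{equation}
The natural question is whether continuity, linear growth and $L^2$-monotonicity of the data suffice for the well-posedness of \eqref{ME}.

\subsection{Main contributions}
The answer is yes for uniqueness and no for existence. Under these three assumptions we prove the following.
\begin{enumerate}
\item There is at most one monotone solution, for every $\beta\geq0$ (Theorem \ref{thm:uniq}).
\item A solution exists if $F$ is strictly monotone and coercive in its last variable (Theorem \ref{thm:exist}). It also exists under the strong monotonicity in the state considered in \cite{M}. Thus, for $\sigma>0$, all regularity assumptions beyond continuity disappear from three of the four regimes of \cite[Section 3]{M}. In the fourth one, only the one-sided Lipschitz bound on $G$ remains.
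\item Neither this last bound nor the strictness in (2) can be dropped, even for games (Theorem \ref{thm:counter}).
\end{enumerate}

The obstacle to uniqueness identified in \cite{M} is the cross term $\int\nabla_x\log m\cdot\nabla_y\log m\,dm$ created by the entropic penalization. We compute it exactly, using that a point of minimum is an entropic optimal transport plan between its marginals. We then compare a given solution with Lipschitz solutions of regularized equations, without assuming that these converge.

For existence, the difficulty is the continuity of $\mu\mapsto W(t,x,\mu)$ at points $x$ outside the support of $\mu$, about which $L^2$ estimates say nothing. Since $F$ and $G$ do not depend on the law of $U$, the $L^2$ inequality can be turned into an almost sure statement. The idiosyncratic noise then brings some particle near $x$ in an arbitrarily short time. Uniqueness for \eqref{FB} is never used.

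\subsection{Organization of the paper}
Section \ref{sec:approx} contains the definition of monotone solutions and the construction of the approximations. Uniqueness is proved in Section \ref{sec:uniq} and existence in Section \ref{sec:exist}. Section \ref{sec:counter} gives the counterexamples.

\subsection{Notation}
\begin{enumerate}
\item[-] $\Pd$ carries the Wasserstein distance $\Wd$, and $M(\mu)=(\int|x|^2d\mu)^{1/2}$. The marginals of $m\in\Pd(\R^{2d})$ are $m^1$ and $m^2$. Families with uniformly integrable second moments are relatively compact in $\Pd$.
\item[-] A function $f(t,z,\mu)$ has \emph{linear growth} if $|f|\le C(1+|z|+M(\mu))$. We say that $f_n\to f$ \emph{continuously} if $f$ is continuous and the convergence is uniform on compact sets.
\item[-] For $\theta\in\R^d$ we set $f^\theta(t,x,\mu,u)=f(t,x+\theta,(\mathrm{id}+\theta)_\#\mu,u)$.
\item[-] We work on a product $\Omega^0\times\Omega^1$. The first factor is the canonical space of the Brownian motion $B^0$. The second carries a Brownian motion $B$ and an independent atomless $\sigma$-field $\mathcal F_0$, for which initial conditions are measurable. These generate $(\mathcal F_s)$. We put $B^*_s=\sup_{r\le s}|B_r|$, and define $B^{0*}_s$ likewise.
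\item[-] $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the scalar product and the norm of square integrable random variables. The symbol $\delta$ denotes the difference of two copies of a quantity, as in $\delta X=X-X'$.
\item[-] The lift of $f(z,\rho)$ is $\tilde f(Z)=f(Z,\mathcal L(Z))$, and $f$ is \emph{$L^2$-monotone} if $\langle\delta\tilde f,\delta Z\rangle\ge0$ for all $Z,Z'\in L^2$. Such inequalities involve only laws. We apply them on $\Omega^1$ for fixed $\omega^0$, and on finite probability spaces.
\end{enumerate}

\subsection{Preliminaries}
The first lemma is a variant of an observation used in \cite[Section 1]{M}.

\begin{lemma}\label{lem:point}
Let $Q(z,z',\rho)$ be continuous, symmetric in $(z,z')$, and zero for $z=z'$. If $\E Q(Z,Z',\rho)\ge0$ whenever $Z$ and $Z'$ both have law $\rho\in\Pd$, then $Q\ge0$.
\end{lemma}
\begin{proof}
Let $(Z,Z')$ take each of the values $(z,z')$ and $(z',z)$ with probability $p$, and otherwise let $Z=Z'$ with law $\rho$. The common law $\rho_p$ of $Z$ and $Z'$ satisfies $2pQ(z,z',\rho_p)\ge0$. Divide by $p$ and let $p\to0$.
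\end{proof}

The entropy is $\Ent(m)=\int m\log m$, and it is $+\infty$ if $m$ has no density. It is lower semicontinuous on $\Pd$ and satisfies $\Ent(m)\ge-\pi M(m)^2$. Let $m\in\Pd(\R^{2d})$. If $\nabla_xm=S^xm$ in the sense of distributions for some $S^x=S^x_m\in L^2(m)$, we set $\I_x(m)=\int|S^x|^2dm$. Otherwise $\I_x(m)=+\infty$. Thus $S^x=\nabla_x\log m$. We define $S^y$ and $\I_y$ likewise.

\begin{lemma}\label{lem:score}
\begin{enumerate}
\item[(i)] Let $m$ have a density and $\I_x(m)<\infty$. If $\xi\in L^2(m)$ is Lipschitz in $x$ uniformly in $y$, then $\int\xi\cdot S^xdm=-\int\dv_x\xi\,dm$.
\item[(ii)] Let $m_k\to m$ in $\Pd$ with $\sup_k\I_x(m_k)<\infty$. Then $\I_x(m)\le\liminf\I_x(m_k)$. If moreover $\xi_k\to\xi$ continuously, with uniform linear growth, then $\int\xi_k\cdot S^x_{m_k}dm_k\to\int\xi\cdot S^x_mdm$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $m(\cdot,y)\in W^{1,1}$ for a.e.\ $y$, and integrate by parts in $x$. For (ii), let $\chi\in C_c^\infty$. Then $\int\chi\cdot S^x_{m_k}dm_k\to-\int\dv_x\chi\,dm$, and the limit is at most $\liminf\I_x(m_k)^{1/2}\|\chi\|_{L^2(m)}$. The Riesz theorem gives the first claim. The second follows because $\|\xi_k-\chi\|_{L^2(m_k)}\to\|\xi-\chi\|_{L^2(m)}$, which can be made arbitrarily small.
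\end{proof}

We also use three known facts, in which $\mathrm H$ denotes relative entropy.
\begin{enumerate}
\item[(F1)] \emph{Schr\"odinger potentials} (see \cite[Section 1]{NW}). Let $c\ge0$ be continuous and $\mu\otimes\nu$-integrable, and let $\kappa>0$. The minimizer of $\int c\,dm+\kappa\mathrm H(m|\mu\otimes\nu)$ among the couplings of $\mu$ and $\nu$ has density $\exp((a_1(x)+a_2(y)-c(x,y))/\kappa)$ with respect to $\mu\otimes\nu$, for some real measurable functions $a_1,a_2$.
\item[(F2)] \emph{De Bruijn's identity}. Along $\partial_sp=\sigma\Delta p$, started from a law in $\Pd$ of finite entropy, $\Ent(p_h)=\Ent(p_0)-\sigma\int_0^h\I(p_s)ds$. The Fisher information $\I(p_s)$ is nonincreasing.
\item[(F3)] If $B$ is a Brownian motion and $v$ is adapted, the law of $B+\int_0^\cdot v_sds$ on $[0,h]$ has entropy at most $\frac12\E\int_0^h|v_s|^2ds$ relative to the Wiener measure (see \cite{Le}).
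\end{enumerate}

\section{Monotone solutions and Lipschitz approximations}\label{sec:approx}

\subsection{Definition of monotone solutions}
For $z=(x,u)\in\R^{2d}$ and $\rho\in\Pd(\R^{2d})$ we write $A(t,z,\rho)=(G,F)(t,x,\rho^1,u)$. The next two hypotheses are assumed in the whole paper. They are the two basic hypotheses of \cite{M}, except that $F$ and $G$ may depend on time.

\begin{hyp}\label{H1}
$W_0$ and $A(t,\cdot)$ are $L^2$-monotone: for all $t$ and all $Z=(X,U)$, $Z'=(X',U')$ in $L^2$,
\[\langle\delta\tilde W_0,\delta X\rangle\ge0,\qquad\langle\delta\tilde A,\delta Z\rangle=\langle\delta\tilde G,\delta X\rangle+\langle\delta\tilde F,\delta U\rangle\ge0.\]
\end{hyp}
\begin{hyp}\label{H2}
$W_0$ and $A$ are continuous and have linear growth, with constant $C_0$.
\end{hyp}

As in \cite{CDLL,BM,M}, common noise is carried by a translation variable $\theta\in\Theta$. Here $\Theta=\R^d$ if $\beta>0$. If $\beta=0$, then $\Theta=\{0\}$ and all derivatives in $\theta$ are omitted. A \emph{test function} is a function
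\[\varphi(t,\theta,m)=\psi(t,\theta)+\int f_t\,dm,\qquad f_t(x,y)=f(x,y)-\alpha e^{\lambda t}(|x|^3+|y|^3),\]
with $\psi\in C^{1,2}([0,T)\times\Theta)$, $f\in C^2_b(\R^{2d})$ and $\alpha,\lambda>0$. A \emph{test field} is a continuous map $V:\Theta\times\R^d\times\Pd(\R^d)\to\R^d$ with linear growth, whose first two derivatives in $\theta$ are bounded and continuous. Given $\varphi$, $\kappa>0$, a point $(t,\theta,m)$, functions $w,b,g$ of $x$ and a function $v$ of $y$, we set
\begin{align*}
\Res(w,b,g,v)=\partial_t\varphi&+\int\Big(b\cdot\nabla_xf_t-\sigma\Delta_xf_t-(2\sigma w+\kappa b)\cdot S^x-\sigma\kappa|S^x|^2\Big)dm\\
&-\int\Big(b\cdot(w-v)+g\cdot(x-y)\Big)dm .
\end{align*}

\begin{definition}\label{def}
A continuous function $W$ with linear growth and $W(0,\cdot)=W_0$ is a monotone solution of \eqref{ME} if the following holds for every test function $\varphi$, test field $V$ and $\kappa>0$. Whenever
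\begin{equation}\label{Phi}
\Phi(t,\theta,m)=\int\big(W^\theta(t,x,m^1)-V(\theta,y,m^2)\big)\cdot(x-y)\,dm-\varphi(t,\theta,m)+\kappa\Ent(m)
\end{equation}
attains its minimum over $[0,T)\times\Theta\times\Pd(\R^{2d})$ at a point $(t,\theta,m)$ with $t>0$, we have $\I_x(m)<\infty$ and
\begin{equation}\label{visc}
\Res(w,b,g,v)\ge\beta\Delta_\theta\psi+\beta\int\Delta_\theta V\cdot(x-y)\,dm,
\end{equation}
where $w=W^\theta(t,\cdot,m^1)$, $(b,g)=(F^\theta,G^\theta)(t,\cdot,m^1,w)$ and $v=V(\theta,\cdot,m^2)$.
\end{definition}

For $\beta=0$ this is the definition of \cite[Section 4.1]{M}, whose entropic penalization goes back to \cite{DS,BL}. For $\beta>0$ the extension by translation is only indicated in \cite[Section 4.3]{M}. In making it precise, we have allowed $V$ to depend on $\theta$.

\begin{remark}\label{rem:local}
Inequality \eqref{visc} also holds at minima which are only local in $t$. Indeed, replace $\psi$ by $\chi\psi-(1-\chi)K(1+|\theta|^3)$, where $\chi(t)$ is a cutoff equal to $1$ near the time of minimum. For large $K$ the minimum becomes global. Hence the restriction of $W$ to $[t_0,t_1]$ is a monotone solution with initial condition $W(t_0,\cdot)$.
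\end{remark}

\subsection{Regularization of the coefficients}
We combine the Yosida regularization, used in this context in \cite{M}, with averaging over empirical measures, as in \cite{CM}. Let $a(t,z,\rho)$ be either $A$ or $W_0$. We give $n$-tuples $\bz=(z_1,\dots,z_n)$ the scalar product $\langle\bz,\bz'\rangle_n=\frac1n\sum z_i\cdot z_i'$, and write $\rho_\bz$ for their empirical measure. The map $\ba(\bz)=(a(t,z_i,\rho_\bz))_{i\le n}$ is continuous and monotone. Hence the equation
\[\bj+\tfrac1n\ba(\bj)=\bz\]
has a unique solution $\bj$. It is continuous in $(t,\bz)$ and commutes with permutations. We define
\[a_n(t,z,\rho)=\frac zn+\E\,a(t,j_1,\rho_\bj),\qquad\bz=(z,Z_2,\dots,Z_n),\quad Z_i\text{ i.i.d.\ with law }\rho .\]
This gives $A_n=(G_n,F_n)$ and $W_{0,n}$. Note that $A_n$ depends on the whole of $\rho$, and not only on $\rho^1$. From now on $n$ is large.

\begin{lemma}\label{lem:reg}
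The function $a_n$ is continuous, and Lipschitz in $(z,\rho)$ uniformly in $t$. It has linear growth with a constant depending only on $C_0$, and $a_n\to a$ continuously. Moreover $\langle\delta\tilde a_n,\delta Z\rangle\ge\frac1n\|\delta Z\|^2$, and the same inequality holds pointwise in $z$ for fixed $\rho$.
\end{lemma}
\begin{proof}
The identity
\begin{equation}\label{yos}
\langle\delta\ba(\bj),\delta\bz\rangle_n=\langle\delta\ba(\bj),\delta\bj\rangle_n+\tfrac1n|\delta\ba(\bj)|_n^2
\end{equation}
shows that $\bz\mapsto\ba(\bj)$ is monotone and $n$-Lipschitz. Coupling the samples optimally, we see that $a_n$ is Lipschitz. If $(\bz,\bz')$ consists of $n$ independent copies of $(Z,Z')$, then by exchangeability
\begin{equation}\label{exch}
\langle\delta\tilde a_n,\delta Z\rangle=\tfrac1n\|\delta Z\|^2+\E\langle\delta\ba(\bj),\delta\bz\rangle_n .
\end{equation}
Together with Lemma \ref{lem:point}, this proves the last claim.

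We have $|j_i-z_i|\le\frac{C_0}n(1+|j_i|+|\bj|_n)$. For $n\ge4C_0$ this gives first $|\bj|_n\le1+2|\bz|_n$, and then
\begin{equation}\label{jz}
|j_i-z_i|\le\tfrac Cn(1+|z_i|+|\bz|_n).
\end{equation}
The growth bound follows, since $\E|\bz|_n^2\le|z|^2+M(\rho)^2$. Finally let $(t_n,z_n,\rho_n)\to(t,z,\rho)$. By the law of large numbers and \eqref{jz}, $j_1\to z$ and $\rho_\bj\to\rho$ in probability. Since $a(t_n,j_1,\rho_\bj)$ is bounded in $L^2$, its mean tends to $a(t,z,\rho)$.
\end{proof}

\subsection{Lipschitz solutions and FBSDE}
Let $W_n$ be continuous, and Lipschitz in $(x,\mu)$. Its \emph{characteristic} with horizon $t$, started from $X_0\sim\mu$, is the solution $Z=(X,U)$ of
\begin{equation}\label{char}
X_s=X_0-\int_0^sF_n(t-r,Z_r,\rho_r)dr+N_s,\qquad U_s=W_n(t-s,X_s,\mu_s),
\end{equation}
where $\rho_s=\mathcal L(Z_s|B^0)$ and $\mu_s=\rho_s^1$. The \emph{tagged particle} $Z^x=(X^x,U^x)$ solves \eqref{char} with $X_0$ replaced by $x$, the flows $\rho_s$ and $\mu_s$ being unchanged.

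We shall often use the following consequence of It\^o's formula. Let $\delta X$ be absolutely continuous with derivative $-\delta F$, and let $\delta U+\int_0^\cdot\delta G$ be a martingale, all these processes being square integrable. Then
\begin{equation}\label{ito}
\langle\delta U_0,\delta X_0\rangle=\langle\delta U_t,\delta X_t\rangle+\int_0^t\big(\langle\delta F_s,\delta U_s\rangle+\langle\delta G_s,\delta X_s\rangle\big)ds .
\end{equation}
The next lemma is of a standard type \cite{PW,ARY,BLL}.

\begin{lemma}\label{lem:lip}
There is a continuous function $W_n$ on $[0,T]\times\R^d\times\Pd(\R^d)$, Lipschitz in $(x,\mu)$ uniformly in $t$, such that $W_n(0,\cdot)=W_{0,n}$ and
\begin{equation}\label{mart}
U_s+\int_0^sG_n(t-r,Z_r,\rho_r)\,dr\quad\text{is a martingale}
\end{equation}
for every characteristic and every tagged particle. Each $W_n(t,\cdot)$ is $L^2$-monotone.
\end{lemma}
\begin{proof}
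In this proof constants may depend on $n$. Let $\mu^0$ be the Dirac mass at $0$, and let $K\geq1$ bound both $|W_{0,n}(0,\mu^0)|$ and the Lipschitz constant of $W_{0,n}$. Consider the continuous functions $v$ on $[0,h]\times\R^d\times\Pd$ which satisfy these two bounds with $2K$ at each time. They form a complete set for the norm $\sup|v|/(1+|x|+M(\mu))$. Solve \eqref{char} with $v$ in place of $W_n$ and set
\[\Psi v(t,x,\mu)=\E\Big[W_{0,n}(X^x_t,\mu_t)+\int_0^tG_n(t-r,Z^x_r,\rho_r)dr\Big].\]
By Gronwall's lemma, $\Psi v$ is continuous and satisfies the two bounds with $K+C_K\sqrt h$, and $\Psi$ is $C_Kh$-Lipschitz. So $\Psi$ has a fixed point if $h$ is small in terms of $K$. The Markov property of $(X^x_s,\mu_s)$ gives \eqref{mart}. We can restart from time $h$, and we reach $T$ provided that $K$ is bounded a priori.

For two characteristics let $D^2=\|\delta X_t\|^2+\int_0^t\|\delta Z_s\|^2ds$. By \eqref{ito} and \eqref{mart},
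\[\tfrac1nD^2\le\langle\delta U_0,\delta X_0\rangle,\qquad\|\delta U_0\|\le CD.\]
Hence $W_n(t,\cdot)$ is $L^2$-monotone and $D\le C\|\delta X_0\|$. Let $D_x$ be the same quantity for two corresponding tagged particles, started from $x$ and $x'$. Pointwise strong monotonicity gives
\[\tfrac1nD_x^2\le\delta U^x_0\cdot\delta x+CDD_x,\qquad|\delta U^x_0|\le C(D+D_x).\]
Thus $|\delta U^x_0|\le C(|\delta x|+\|\delta X_0\|)$, which bounds the Lipschitz constant. Given this bound, \eqref{char} and \eqref{mart} show that $k(t)=|W_n(t,0,\mu^0)|$ satisfies $k(t)\le C(1+\int_0^tk)$. So $k$ is bounded too.
\end{proof}

Our arguments need the following bound, with $C$ independent of $n$:
\begin{equation}\label{G}\tag{G}
|W_n(t,x,\mu)|\le C(1+|x|+M(\mu))\quad\text{on }[0,T]\times\R^d\times\Pd(\R^d).
\end{equation}

\begin{lemma}\label{lem:short}
There is $\tau>0$, depending only on $C_0$, such that \eqref{G} holds if $T\le\tau$.
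\end{lemma}
\begin{proof}
For a characteristic let $K_X=\sup_s\|X_s\|$ and $K_U=\sup_s\|U_s\|$. With $C$ depending only on $C_0$,
\[K_X\le M(\mu)+\|N_T\|+CT(1+K_X+K_U),\qquad K_U\le C(1+K_X)+CT(1+K_X+K_U).\]
For small $T$ this bounds $K_X+K_U$ by a multiple of $1+M(\mu)$. A tagged particle then satisfies the same inequalities up to additive terms of order $1+|x|+M(\mu)$, and $W_n(t,x,\mu)=U^x_0$.
\end{proof}

\begin{lemma}\label{lem:path}
Assume \eqref{G}. Then the following hold, (i) and (ii) being valid for characteristics and for tagged particles.
\begin{enumerate}
\item[(i)] With $\Xi_s=1+|X_0|+M(\mu)+B^*_s+B^{0*}_s$ and $C$ independent of $n$,
\[|Z_s|\le C\Xi_s,\qquad|X_s-X_0-N_s|\le Cs\,\Xi_s,\qquad\Wd(\mu_s,\mu)\le C\big(\sqrt s(1+M(\mu))+B^{0*}_s\big).\]
\item[(ii)] Let the horizons $t_n$ be arbitrary, and let the initial conditions converge in $L^2$. Then $(A_n-A)(t_n-s,Z_s,\rho_s)\mathbf 1_{s\le t_n}\to0$ in $L^2(ds\otimes\PP)$, and $(W_{0,n}-W_0)(X_{t_n},\mu_{t_n})\to0$ in $L^2$.
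\item[(iii)] If $(t_n,x_n,\nu_n)\to(0,x,\mu)$, then $W_n(t_n,x_n,\nu_n)\to W_0(x,\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Gronwall's lemma on $\Omega^1$ gives $M(\rho_s)\le C(1+M(\mu)+B^{0*}_s)$. A second, pathwise, application gives (i). By (i), the variables $|Z_s|^2$ are uniformly integrable, and for fixed $\omega^0$ the measures $\rho_s$ stay in a compact set. So the errors in (ii) tend to $0$ in measure by Lemma \ref{lem:reg}, and then in $L^2$. Claim (iii) follows from \eqref{mart}, (i) and (ii).
\end{proof}

\subsection{Link with monotone solutions}
We denote the coefficients evaluated along $W_n$ by
\[(g_n,b_n)(t,x,\mu)=A_n\big(t,(x,W_n(t,x,\mu)),(\mathrm{id},W_n(t,\cdot,\mu))_\#\mu\big).\]
They are continuous, and Lipschitz in $(x,\mu)$. For $\beta>0$ we set
\[\bW_n(t,\theta,x,\mu)=\int W_n^{\theta+\zeta}(t,x,\mu)\,k_n(\zeta)\,d\zeta,\]
where $k_n$ is a smooth probability density supported in $\{|\zeta|\le r_n\}$. For $\beta=0$ we set $\bW_n=W_n$. In both cases $\bW_n(t,\cdot)$ is a test field.

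\begin{lemma}\label{lem:euler}
If $r_n$ is small enough, then $|\bW_n-W_n^\theta|\le1/n$ and the following holds for all $t>0$, $\theta\in\Theta$ and $X\sim\mu$. Let $\hat X_h=X-hb_n^\theta(t,X,\mu)+\sqrt{2\sigma}B_h$, with law $\hat\mu_h$. Then
\[\E\big[\bW_n(t-h,\theta,\hat X_h,\hat\mu_h)\,\big|\,\mathcal F_0\big]=\big(\bW_n-h\beta\Delta_\theta\bW_n\big)(t,\theta,X,\mu)-hg_n^\theta(t,X,\mu)+h\epsilon_h,\]
where $\limsup_{h\to0}\|\epsilon_h\|\le1/n$.
\end{lemma}
\begin{proof}
The first claim holds because $W_n^\theta$ is Lipschitz in $\theta$. Start the characteristic from $X+\theta+\zeta$. At time $h$, its distance in $L^2$ to $\hat X_h+\theta+\zeta+\sqrt{2\beta}B^0_h$ is at most $C_nh|\zeta|+o(h)$, where $C_n$ depends only on Lipschitz constants. By \eqref{mart}, up to an error of the same form,
\[W_n^{\theta+\zeta}(t,X,\mu)=\E\big[W_n^{\theta+\zeta+\sqrt{2\beta}B^0_h}(t-h,\hat X_h,\hat\mu_h)\,\big|\,\mathcal F_0\big]+hg_n^\theta(t,X,\mu).\]
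If $\beta=0$, take $\zeta=0$. Otherwise integrate against $k_n$. Since $B^0_h$ is independent of $(\mathcal F_0,\hat X_h)$, Taylor's formula in $\theta$ replaces the shift $\sqrt{2\beta}B^0_h$ by the term $h\beta\Delta_\theta\bW_n+o(h)$. It remains to take $r_n\le1/(nC_n)$.
\end{proof}

We fix such radii $r_n$. We also fix functions $e_i$ with $\|e_i\|_{C^2}\le1$ which separate the probability measures on $\R^{2d}$, and we put $q(m,m')=\sum_{i\geq1}2^{-i}(\int e_i\,d(m-m'))^2$. The point of the next lemma is that no minimality in $\theta$ is required.

\begin{lemma}\label{lem:frozen}
Fix $n$, $\theta$, a test function $\varphi$, $\kappa>0$ and a continuous function $v$ with linear growth. Let
\[\Psi(t,m)=\int\big(\bW_n(t,\theta,x,m^1)-v(y)\big)\cdot(x-y)\,dm-\varphi(t,\theta,m)+\kappa\Ent(m).\]
Suppose that $t\in(0,T)$ and $\Psi(t,m)<\infty$. Suppose also that $\Psi(t,m)\le\Psi(t',m')+q(m,m')$ for all $t'\le t$ close to $t$ and all $m'$ with second marginal $m^2$. Then $\I_x(m)<\infty$ and
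\[\Res(w,b,g,v)\ge\beta\int\Delta_\theta\bW_n\cdot(x-y)\,dm-\tfrac1n\|x-y\|_{L^2(m)},\]
where $w=\bW_n(t,\theta,\cdot,m^1)$ and $(b,g)=(b_n^\theta,g_n^\theta)(t,\cdot,m^1)$.
\end{lemma}
\begin{proof}
The measure $m$ has finite entropy and finite third moment. Let $(X,Y)\sim m$ be $\mathcal F_0$-measurable, let $m_h=\mathcal L(\hat X_h,Y)$, and let $w_h=\bW_n(t-h,\theta,\cdot,\hat\mu_h)$. We estimate the three terms of $\Psi(t-h,m_h)$.

Expand $\hat X_h-Y=(X-Y)-hb(X)+\sqrt{2\sigma}B_h$. Lemma \ref{lem:euler} and Gaussian integration by parts give
\begin{align*}
\int(w_h-v)\cdot(x-y)\,dm_h\le{}&\int(w-v)\cdot(x-y)\,dm+2\sigma h\int\dv w_h\,dm_h-hJ+o(h),\\
J:={}&\int\big(b\cdot(w-v)+(g+\beta\Delta_\theta\bW_n)\cdot(x-y)\big)dm-\tfrac1n\|x-y\|_{L^2(m)} .
\end{align*}
By Taylor's formula,
\[\varphi(t-h,\theta,m_h)=\varphi(t,\theta,m)-hJ'+o(h),\qquad J':=\partial_t\varphi+\int(b\cdot\nabla_xf_t-\sigma\Delta_xf_t)\,dm .\]
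For small $h$ the map $x\mapsto x-hb(x)$ is bi-Lipschitz, and it changes the entropy by $-\int\log\det(I-hDb)\,dm$. Applying then (F2) conditionally on $y$, we get
\[\Ent(m_h)\le\Ent(m)+h\int\dv b\,dm-\sigma h\,\I_x(m_h)+O(h^2).\]
Since $q(m,m_h)=O(h^2)$, the assumption yields
\[\sigma\kappa\,\I_x(m_h)\le J'-J+\kappa\int\dv b\,dm+2\sigma\int\dv w_h\,dm_h+o(1).\]
The functions $w_h$ are uniformly Lipschitz, so $\I_x(m_h)$ is bounded. By Lemma \ref{lem:score}, $\I_x(m)\le\liminf\I_x(m_h)$, the first integral equals $-\int b\cdot S^xdm$, and the second tends to $-\int w\cdot S^xdm$. This is the claim.
\end{proof}

\section{Uniqueness of monotone solutions}\label{sec:uniq}

\subsection{The cross term}
\begin{lemma}\label{lem:cross}
Let $w$ be continuous with linear growth and let $v$ be Lipschitz. Suppose that $\Ent(m)$, $\I_x(m)$ and $\I_y(m)$ are finite, and that $m\in\Pd(\R^{2d})$ minimizes $\int(w(x)-v(y))\cdot(x-y)\,dm+\kappa\Ent(m)$ among the couplings of its marginals. Then
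\[\kappa\int S^x\cdot S^y\,dm=\int w\cdot S^x\,dm+\int v\cdot S^y\,dm .\]
\end{lemma}
\begin{proof}
The marginals have finite entropy, and on their couplings $\Ent$ differs from $\mathrm H(\cdot|m^1\otimes m^2)$ by a constant. Adding $C(1+|x|^2+|y|^2)$ makes the cost nonnegative and does not change the minimizer. By (F1),
\[m(x,y)=p_1(x)p_2(y)e^{k(x,y)},\qquad\kappa k(x,y)=w(x)\cdot y+v(y)\cdot x .\]
The function $k$ is locally Lipschitz in $y$, locally uniformly in $x$. So $p_1p_2=me^{-k}$ has the locally integrable weak $y$-gradient $(S^y-\nabla_yk)p_1p_2$. By Fubini's theorem, $p_2\in W^{1,1}_{loc}$ and $S^y-\nabla_yk=\nabla p_2/p_2$ holds $m$-a.e. In other words,
\[\kappa S^y=w(x)+Dv(y)^Tx+p(y)\]
for some function $p$. It lies in $L^2(m)$, because the other terms do. Two applications of Lemma \ref{lem:score}(i), in $x$ and then in $y$, give
\[\int(\kappa S^y-w)\cdot S^x\,dm=-\int\dv v\,dm=\int v\cdot S^y\,dm .\qedhere\]
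\end{proof}

\subsection{Comparison with the approximations}
\begin{prop}\label{prop:comp}
Assume \eqref{G} and let $W$ be a monotone solution. If $\bar t<T$, and $\bar m$ has finite entropy and finite third moment, then
\[\liminf_n\int\big(W(\bar t,x,\bar m^1)-W_n(\bar t,y,\bar m^2)\big)\cdot(x-y)\,d\bar m\ge0 .\]
\end{prop}
\begin{proof}
Suppose that, along a subsequence, the integral is at most $-3\eta<0$. Let
\[\Gamma(\theta,m)=1+|\theta|^3+\int(|x|^3+|y|^3)\,dm.\]
For $\alpha,\lambda>0$ and $\kappa=\alpha/14$, define
\begin{align*}
\Phi_n(t,s,\theta,m)={}&\int\big(W^\theta(t,x,m^1)-\bW_n(s,\theta,y,m^2)\big)\cdot(x-y)\,dm+\kappa\Ent(m)\\
&+\alpha e^{\lambda(t+s)}\Gamma(\theta,m)+\frac\alpha{T-t}+\frac\alpha{T-s}+n(t-s)^2 .
\end{align*}
The constant $\lambda$ is fixed in Step 2, independently of $\alpha$ and $n$. We then choose $\alpha$ so small that $\Phi_n(\bar t,\bar t,0,\bar m)\le-\eta$ for large $n$ in the subsequence.

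\emph{Step 1: the point of minimum.} The integral in $\Phi_n$ is at least $-C\Gamma^{2/3}$, and $\kappa\Ent+\alpha\Gamma\ge\alpha\Gamma/2$. So $\Phi_n$ has compact sublevel sets and attains its minimum at some $(t_n,s_n,\theta_n,m_n)$. Moreover $\Gamma(\theta_n,m_n)$ is bounded and $t_n-s_n\to0$. Extracting a subsequence, we may assume that these points converge.

Suppose that $t_n\to0$. By Lemma \ref{lem:path}(iii) and the monotonicity of $W_0$, the integral in $\Phi_n$ has a nonnegative limit. The sum of the other terms is nonnegative, and this contradicts $\min\Phi_n\le-\eta$. Hence $t_n,s_n>0$ for large $n$. We drop the index $n$ from the point of minimum.

\emph{Step 2: the two inequalities.} Write
\begin{align*}
w&=W^\theta(t,\cdot,m^1),&(b,g)&=(F^\theta,G^\theta)(t,\cdot,m^1,w),\\
v&=\bW_n(s,\theta,\cdot,m^2),&(b',g')&=(b_n^\theta,g_n^\theta)(s,\cdot,m^2).
\end{align*}
The first line consists of functions of $x$ and the second of functions of $y$. Apply Definition \ref{def} to $W$, with $s$ fixed and $V=\bW_n(s,\cdot)$. Apply Lemma \ref{lem:frozen} to $\bW_n$, with $t$ fixed and the roles of $x$ and $y$ exchanged. Thus $\I_x(m)$ and $\I_y(m)$ are finite. When the two inequalities are added, the terms containing $\Delta_\theta\bW_n$ cancel, and so do the derivatives of $n(t-s)^2$. With $\alpha_n=\alpha e^{\lambda(t+s)}$ we obtain
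\begin{align*}
D_n&:=\int\big((b-b')\cdot(w-v)+(g-g')\cdot(x-y)\big)dm\\
&\le(C-2\lambda)\alpha_n\Gamma-\sigma\int\big(2w\cdot S^x+2v\cdot S^y+\kappa|S^x|^2+\kappa|S^y|^2\big)dm\\
&\qquad-\kappa\int(b\cdot S^x+b'\cdot S^y)\,dm+o(1).
\end{align*}
Here $C\alpha_n\Gamma$ bounds the terms containing derivatives of $|x|^3$, $|y|^3$ and $|\theta|^3$. The constant $C$ depends only on $d,\sigma,\beta$ and the growth constants.

Among the couplings of its marginals, $m$ is a minimizer as in Lemma \ref{lem:cross}. So the first integral on the right equals $\kappa\int|S^x+S^y|^2dm$. By Lemma \ref{lem:score}(i), $\int b\cdot S^ydm=\int b'\cdot S^xdm=0$. Therefore the two integrals together contribute
\[-\sigma\kappa\int|S^x+S^y|^2dm-\kappa\int(b+b')\cdot(S^x+S^y)\,dm\le\frac\kappa{4\sigma}\int|b+b'|^2dm\le C\alpha_n\Gamma .\]
Thus $D_n\le(C'-2\lambda)\alpha_n\Gamma+o(1)$, with $C'>0$ independent of $\alpha$, $\lambda$ and $n$. We take $\lambda=C'$ and get $\limsup D_n\le-\lambda\alpha$.

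\emph{Step 3: conclusion.} The points $\theta_n$ and the third moments of $m_n$ are bounded, $t_n-s_n\to0$, and $|\bW_n-W_n^\theta|\le1/n$. Since $A_n\to A$ continuously,
\[\big\|(b',g')-(F^\theta,G^\theta)(t,\cdot,m^2,v)\big\|_{L^2(m^2)}\to0 .\]
Hypothesis \ref{H1} then gives $\liminf D_n\ge0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:uniq}
Let $\sigma>0$ and $\beta\ge0$. Under Hypotheses \ref{H1} and \ref{H2}, equation \eqref{ME} has at most one monotone solution. If there is one, it is $L^2$-monotone at every time.
\end{thm}
\begin{proof}
Assume first that $T\le\tau$, so that \eqref{G} holds. Let $W$ be a solution and $t<T$. Call $Y$ \emph{regular} if its law is the convolution of a compactly supported law with a non-degenerate Gaussian. Fix a regular $Y$ and any $X\in L^2$. Let $X_k=X\mathbf 1_{|X|\le k}+\xi/k$, where $\xi$ is an independent standard Gaussian variable. The law of $(X_k,Y)$ has finite entropy and finite third moment, so Proposition \ref{prop:comp} applies to it. Now $\tilde W(t,\cdot)$ is continuous on $L^2$, and $\tilde W_n(t,Y)$ is bounded in $L^2$. Letting $k\to\infty$, we get
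\[\liminf_n\langle\tilde W(t,X)-\tilde W_n(t,Y),X-Y\rangle\ge0 .\]
So every weak limit point $P$ of $\tilde W_n(t,Y)$ satisfies $\langle\tilde W(t,X)-P,X-Y\rangle\ge0$ for all $X$. We use Minty's argument: take $X=Y+rX'$, divide by $r$ and let $r\downarrow0$. This gives $P=\tilde W(t,Y)$, that is,
\begin{equation}\label{weak}
\tilde W_n(t,Y)\rightharpoonup\tilde W(t,Y)\quad\text{for all regular }Y\text{ and }t<T .
\end{equation}
The left side does not depend on $W$. The laws of regular variables have full support and are dense in $\Pd$, so by continuity $W$ is unique. It is $L^2$-monotone by \eqref{weak}, Lemma \ref{lem:lip} and density.

For general $T$, take two solutions and enlarge $C_0$ so that it bounds their growth too. By Remark \ref{rem:local}, the first case applies successively on intervals of length $\tau$.
\end{proof}

\begin{corol}\label{cor:dec}
Let $W$ be a monotone solution, and let $(X,U)$ be any continuous adapted solution of \eqref{FB} with horizon $t\le T$ and $\sup_s(|X_s|+|U_s|)\in L^2$. Then $U_s=W(t-s,X_s,\mu_s)$ a.s.\ for all $s\in[0,t]$.
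\end{corol}
\begin{proof}
Let $\tau$ be as at the end of the last proof, and suppose first that $t<\min(\tau,T)$. Apply \eqref{ito} to $(X,U)$ and to the characteristic of $W_n$ started from a regular $Y$, enlarging $\mathcal F_0$ if necessary. By Lemma \ref{lem:path}(ii), Hypothesis \ref{H1} and \eqref{weak}, $\langle U_0-\tilde W(t,Y),X_0-Y\rangle\ge0$. By density and Minty's argument, $U_0=\tilde W(t,X_0)$.

For general $t$, fix the path of $B^0$ up to time $s$ and apply this result on $[s,t]$. This proves the claim for $s>\max(t-\tau,0)$, and by continuity at the endpoint. We then iterate, with $W(\tau,\cdot)$ in place of $W_0$.
\end{proof}

\section{Existence of monotone solutions}\label{sec:exist}
We work under one of the following two hypotheses.

\begin{hyp}\label{H3}
\begin{enumerate}
\item[(a)] $(F(t,x,\mu,u)-F(t,x,\mu,u'))\cdot(u-u')>0$ whenever $u\ne u'$.
\item[(b)] $F(t,x,\mu,u)\cdot u\ge c|u|^2-C(1+|x|^2+M(\mu)^2)$ for some $c,C>0$.
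\end{enumerate}
\end{hyp}

\begin{hyp}\label{H4}
\begin{enumerate}
\item[(a)] There are $c>0$ and $L\ge0$ such that, for all $t$, $Z$ and $Z'$,
\[\langle\delta\tilde W_0,\delta X\rangle\ge c\|\delta\tilde W_0\|^2,\qquad\langle\delta\tilde A,\delta Z\rangle\ge c\|\delta X\|^2-L\|\delta U\|^2 .\]
\item[(b)] Either $L=0$, or $\langle\delta\tilde G,\delta U\rangle\le C\|\delta Z\|^2$ for some $C$ and all $t$, $Z$ and $Z'$.
\end{enumerate}
\end{hyp}

\begin{remark}
The strong and the weak-strong monotonicity in $W$ of \cite{M} both imply Hypothesis \ref{H3}. Indeed, taking $X=X'$ in them shows that $F(t,x,\mu,\cdot)$ is uniformly strongly monotone. Hypothesis \ref{H4}(a) is the strong ($L=0$) or the weak-strong monotonicity in $X$ of \cite{M}. The inequality in (b) is the first of the three regularity conditions imposed there in the weak-strong case. For a game, Hypothesis \ref{H3}(a) says that $H$ is strictly convex in $p$.
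\end{remark}

\subsection{A growth estimate}
\begin{lemma}\label{lem:inherit}
Under Hypothesis \ref{H3}(b), with $C$ independent of $n$,
\[F_n(t,z,\rho)\cdot u\ge c|u|^2-C(1+|x|^2+M(\rho^1)^2)-\tfrac Cn(|z|^2+M(\rho)^2).\]
Under Hypothesis \ref{H4}(a), the pair $(W_{0,n},A_n)$ satisfies the two inequalities of that hypothesis, with new constants independent of $n$. It also satisfies them pointwise when the measure is fixed.
\end{lemma}
\begin{proof}
For the first claim, write Hypothesis \ref{H3}(b) at $(j_1,\rho_\bj)$, use \eqref{jz} and take the expectation. For the second, write $\bz=(\mathbf x,\mathbf u)$. Since $\delta\bj=\delta\bz-\frac1n\delta\ba(\bj)$, identity \eqref{yos} for $a=A$ gives
\[\langle\delta\ba(\bj),\delta\bz\rangle_n\ge\tfrac c2|\delta\mathbf x|_n^2-2L|\delta\mathbf u|_n^2+\big(\tfrac1n-\tfrac{c+2L}{n^2}\big)|\delta\ba(\bj)|_n^2,\]
and we conclude by \eqref{exch}. For $a=W_0$, \eqref{yos}, \eqref{exch} and Jensen's inequality give
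\[\langle\delta\tilde W_{0,n},\delta X\rangle\ge\tfrac1n\|\delta X\|^2+c\|\delta\tilde W_{0,n}-\tfrac1n\delta X\|^2\ge\tfrac12\min(c,1)\|\delta\tilde W_{0,n}\|^2.\]
The pointwise versions follow from Lemma \ref{lem:point}.
\end{proof}

The next proof adapts the growth estimate of \cite[Section 3]{M}.

\begin{lemma}\label{lem:growth}
Under Hypothesis \ref{H3}(b) or Hypothesis \ref{H4}(a), \eqref{G} holds for every $T$.
\end{lemma}
\begin{proof}
We run one argument twice. First $Z$ is a characteristic and $R=1+M(\mu)$. Then $Z$ is a tagged particle and $R=1+|x|+M(\mu)$; at that stage we already know that $\|M(\rho_s)\|\le CR$. Put
\[K=\sup_s\|Z_s\|<\infty,\qquad\Lambda=R(R+K)+K^2/n.\]
It suffices to prove that $K^2\le C\Lambda$, since then $K\le CR$ for large $n$.

Let $P(s)=\langle U_s,X_s-N_s\rangle$ and $\ell(s)=\langle F_n,U_s\rangle+\langle G_n,X_s-N_s\rangle$, the coefficients being evaluated along $Z$. By \eqref{ito},
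\[P(t)+\int_0^t\ell(s)\,ds=P(0)\le\Lambda.\]
Compare $Z_s$ with $(N_s,0)$. For a characteristic we use $L^2$-monotonicity, and for a tagged particle we use pointwise monotonicity at the measure $\rho_s$. In both cases the coefficients at $(N_s,0)$ have norm at most $CR$. Hence $\ell(s)\ge-C\Lambda$, and likewise $P(t)\ge-C\Lambda$. It follows that $P(t)\le C\Lambda$, and that $\int_I\ell\le C\Lambda$ for every interval $I\subset[0,t]$. Moreover, by linear growth,
\begin{equation}\label{fb}
\|X_s\|^2\le C\Lambda+C\int_0^s\|Z_r\|^2dr,\qquad\|U_s\|^2\le C\Lambda+C\|U_t\|^2+C\int_s^t\|Z_r\|^2dr .
\end{equation}

Under Hypothesis \ref{H3}(b), Lemma \ref{lem:inherit} and Young's inequality give $\ell(s)\ge\frac c2\|U_s\|^2-C\|X_s\|^2-C\Lambda$. So $\int_0^s\|U\|^2\le C\Lambda+C\int_0^s\|X\|^2$. The first inequality in \eqref{fb} and Gronwall's lemma give $\|X_s\|^2\le C\Lambda$. Then $\|U_t\|^2\le C\Lambda$, and the second inequality gives $\|U_s\|^2\le C\Lambda$.

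Under Hypothesis \ref{H4}(a), the same comparison and Lemma \ref{lem:inherit} give $\|U_t\|^2\le C\Lambda$ and $\ell(s)\ge c'\|X_s\|^2-C\|U_s\|^2-C\Lambda$ with $c'>0$. So $\int_s^t\|X\|^2\le C\Lambda+C\int_s^t\|U\|^2$. We now use the two inequalities of \eqref{fb} in the opposite order.
\end{proof}

\subsection{The key continuity estimate}
\begin{lemma}\label{lem:holder}
Assume \eqref{G}. If $|x|,|y|,M(\mu)\le R$ and $|x-y|\le t$, then
\[|W_n(t,x,\mu)-W_n(t,y,\mu)|\le C_R|x-y|^{1/2},\]
with $C_R$ independent of $n$ and $t$.
\end{lemma}
\begin{proof}
Let $h=|x-y|>0$. On pairs of paths define
\[k(\omega^0,\omega)=W_n\big(t-h,\;y+\sqrt{2\sigma}\omega_h+\sqrt{2\beta}\omega^0_h,\;\mu_h(\omega^0)\big).\]
For $z\in\{x,y\}$ we have $U^z_h=k(B^0,\hat B^z)$, where
\[\hat B^z_s=B_s+\frac1{\sqrt{2\sigma}}\int_0^s\Big(\frac{z-y}h-F_n(t-r,Z^z_r,\rho_r)\Big)dr .\]
Let $p$ be the density of the law of $(B^0,\hat B^z)$ with respect to the Wiener measure $\gamma$ on $[0,h]$. By (F3), $\int(\sqrt p-1)^2d\gamma\le\int p\log p\,d\gamma\le C_Rh$. The Cauchy--Schwarz inequality and \eqref{G} give
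\[\Big|\E U^z_h-\int k\,d\gamma\Big|\le\|\sqrt p-1\|_{L^2(\gamma)}\,\|k(\sqrt p+1)\|_{L^2(\gamma)}\le C_R\sqrt h .\]
Finally $|W_n(t,z,\mu)-\E U^z_h|\le C_Rh$ by \eqref{mart}.
\end{proof}

\begin{prop}\label{prop:equi}
Assume \eqref{G}, and either Hypothesis \ref{H3}(a) or Hypothesis \ref{H4}. If $(t_n,x_n,\nu_n)\to(t,x,\mu)$, possibly along a subsequence, then along it
\[W_n(t_n,x_n,\nu_n)-W_n(t_n,x,\mu)\to0 .\]
\end{prop}
\begin{proof}
We may extract further subsequences freely. The case $t=0$ is Lemma \ref{lem:path}(iii). So let $t>0$. By Lemma \ref{lem:holder} we may take $x_n=x$. Choose $X_0\sim\mu$ and $X_0'\sim\nu_n$ with $X_0'\to X_0$ in $L^2$ and a.s. Let $Z$ and $Z'$ be the characteristics of $W_n$ with horizon $t_n$ started from them; we omit the index $n$. Put
\[Q_s=\big(A(t_n-s,Z_s,\rho_s)-A(t_n-s,Z'_s,\rho'_s)\big)\cdot\delta Z_s,\]
which involves the original coefficients. By \eqref{ito} and Lemma \ref{lem:path}(ii), the sum of the two nonnegative quantities below tends to $0$. Hence
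\begin{equation}\label{null}
\langle\delta U_{t_n},\delta X_{t_n}\rangle\to0,\qquad\int_0^{t_n}\E Q_s\,ds\to0 .
\end{equation}

\emph{Step 1: Hypothesis \ref{H4} with $L=0$.} Here $\int_0^{t_n}\|\delta X_s\|^2ds\to0$. The maps $s\mapsto\delta X_s\in L^2$ are uniformly Lipschitz, so $\sup_s\|\delta X_s\|\to0$. Apply \eqref{ito} to the tagged particle started from $x$ in the first flow and to the one started from $y$ in the second. By Lemma \ref{lem:path}(ii), we may replace $(A_n,W_{0,n})$ by $(A,W_0)$ up to $o(1)$. By the compactness and uniform integrability used in its proof, we may then replace $\mu'_s$ by $\mu_s$. Pointwise monotonicity gives
\[\liminf_n\big(W_n(t_n,x,\mu)-W_n(t_n,y,\nu_n)\big)\cdot(x-y)\ge0 .\]
Take $y=x-re$ with $|e|=1$, divide by $r$, use Lemma \ref{lem:holder} and let $r\downarrow0$. Since $e$ is arbitrary, this proves the proposition in this case.

\emph{Step 2: a vanishing quantity in the other two cases.} Suppose that the second alternative of Hypothesis \ref{H4}(b) holds. Then $\|\delta U_{t_n}\|\to0$, by \eqref{null} and Lemma \ref{lem:inherit}. It\^o's formula for $|\delta U|^2$, Lemma \ref{lem:path}(ii), Hypothesis \ref{H4} and \eqref{null} give
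\[\|\delta U_s\|^2\le o(1)+C\int_s^{t_n}\|\delta Z_r\|^2dr\le o(1)+C\int_s^{t_n}\|\delta U_r\|^2dr .\]
Thus $\epsilon_s:=|\delta U_s|^2$ tends to $0$ in $L^1(ds\otimes\PP)$.

Suppose now that Hypothesis \ref{H3}(a) holds. Omitting the time arguments, let
\[D_s=\big(F(X_s,\mu_s,U_s)-F(X'_s,\mu'_s,U'_s)\big)\cdot\delta U_s+\big(G(X'_s,\mu'_s,U_s)-G(X'_s,\mu'_s,U'_s)\big)\cdot\delta X_s .\]
If $U'_s$ is replaced by $U_s$ in $Q_s$, we obtain $Q_s-D_s$. Make this replacement only on the event $\{D_s>0\}$. It does not affect $\mu'_s$, so Hypothesis \ref{H1} gives $\E[Q_s-(D_s)_+]\ge0$. By \eqref{null}, $\epsilon_s:=(D_s)_+$ tends to $0$ in $L^1(ds\otimes\PP)$.

In both cases, after extraction, for a.e.\ $s\in(0,t/2)$ we have $\epsilon_s\to0$ a.s.

\emph{Step 3: one particle near $x$.} Fix a small such $s$. We write $\varpi(s)$ for quantities which tend to $0$ with $s$ and depend neither on $n$ nor on $\omega$. Choose $R$ with $\PP(|X_0|\le R)>0$. Since $\sigma>0$, the subset of $\Omega^1$ on which
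\[|X_0|\le R,\qquad|X_0+\sqrt{2\sigma}B_s-x|\le s,\qquad\sqrt{2\sigma}B^*_s\le R+|x|+1\]
has positive probability. So, for a.e.\ $\omega^0$ in $\Omega_s=\{B^{0*}_s\le s^{1/4}\}$, it contains a point $\omega^1$ at which $\epsilon_s\to0$, $X'_0\to X_0$, and the bounds of Lemma \ref{lem:path}(i) hold. At $(\omega^0,\omega^1)$ and for large $n$, these bounds give
\[|X_s-x|+|X'_s-x|+\Wd(\mu_s,\mu)+\Wd(\mu'_s,\mu)\le\varpi(s),\qquad|U_s|+|U'_s|\le C,\]
with $C$ independent of $s$, $n$ and $\omega$.

We claim that $\limsup_n|\delta U_s|\le\varpi(s)$ at this point. This is clear if $\epsilon_s=|\delta U_s|^2$. If $\epsilon_s=(D_s)_+$, we use that $F$ is continuous at $(t,x,\mu,u)$ uniformly in $|u|\le C$. This yields
\[\limsup_n\big(F(t,x,\mu,U_s)-F(t,x,\mu,U'_s)\big)\cdot\delta U_s\le\varpi(s).\]
The claim follows from the strict monotonicity of $F(t,x,\mu,\cdot)$ and the compactness of $\{|u|\le C\}$.

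Now let
\[d_n=W_n(t_n-s,x,\mu_s)-W_n(t_n-s,x,\mu'_s).\]
This variable depends only on $\omega^0$. By the claim and Lemma \ref{lem:holder}, $\limsup_n|d_n|\le\varpi(s)$ a.s.\ on $\Omega_s$. Also $|d_n|\le C(1+B^{0*}_T)$, and $\PP(\Omega_s)\to1$ as $s\to0$. By Fatou's lemma, $\limsup_n\E|d_n|\le\varpi(s)$.

\emph{Step 4: back to time zero.} By \eqref{mart},
\[W_n(t_n,x,\mu)=\E W_n(t_n-s,X^x_s,\mu_s)+O(s).\]
We may replace $X^x_s$ by $x$ at the cost of $\varpi(s)$: use Lemma \ref{lem:holder} on $\Omega_s\cap\{B^*_s\le s^{1/4}\}$, and \eqref{G} on its complement. The same holds for the second flow. Hence
\[\limsup_n|W_n(t_n,x,\mu)-W_n(t_n,x,\nu_n)|\le\limsup_n\E|d_n|+\varpi(s)\le\varpi(s),\]
and we let $s\to0$.
\end{proof}

\subsection{Passage to the limit}
\begin{thm}\label{thm:exist}
Let $\sigma>0$ and $\beta\ge0$. Assume Hypotheses \ref{H1} and \ref{H2}, and either Hypothesis \ref{H3} or Hypothesis \ref{H4}. Then for every $T>0$ equation \eqref{ME} has a unique monotone solution. If $T\le\tau$, Hypothesis \ref{H3}(b) is not needed.
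\end{thm}
\begin{proof}
Uniqueness is Theorem \ref{thm:uniq}. The bound \eqref{G} holds by Lemma \ref{lem:growth} or Lemma \ref{lem:short}.

\emph{Step 1: compactness.} Let $t_n\to t$ and $h_n\to0$, with $0\le t_n\le t_n+h_n\le T$. By \eqref{mart},
\[W_n(t_n+h_n,x,\mu)=\E W_n(t_n,X^x_{h_n},\mu_{h_n})+O(h_n).\]
By Lemma \ref{lem:path}(i), $(X^x_{h_n},\mu_{h_n})\to(x,\mu)$ a.s. Proposition \ref{prop:equi} and dominated convergence show that $W_n(t_n+h_n,x,\mu)-W_n(t_n,x,\mu)\to0$. Combining this with Proposition \ref{prop:equi}, we obtain, at every point $p=(t,x,\mu)$,
\[\lim_{r\to0}\limsup_n\sup_{\operatorname{dist}(p,p')\le r}|W_n(p')-W_n(p)|=0 .\]
Extract a subsequence which converges on a countable dense set. By the last display, it converges continuously to some $W$. This function has linear growth, and $W(0,\cdot)=W_0$. Moreover $\bW_n\to W^\theta$ and $(b_n,g_n)\to(F,G)(\cdot,W)$ continuously, with uniform linear growth.

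\emph{Step 2: the limit is a monotone solution.} Let the function $\Phi$ of \eqref{Phi} attain its minimum at $(t^*,\theta^*,m^*)$, with $t^*>0$. Restrict $(t,\theta)$ to a compact neighbourhood of $(t^*,\theta^*)$ in $(0,T)\times\Theta$, and set
\[\Phi^*=\Phi+|t-t^*|^2+|\theta-\theta^*|^4+q(m,m^*).\]
This function has $(t^*,\theta^*,m^*)$ as its only minimizer. Define $\Phi^*_n$ in the same way, with $\bW_n$ in place of $W^\theta$. Third moments are bounded on the sublevel sets of $\Phi_n^*$, uniformly in $n$, and $\Phi^*_n-\Phi^*\to0$ uniformly on sets of bounded third moments. So $\Phi_n^*$ has a minimizer $(t_n,\theta_n,m_n)$, and these points form a minimizing sequence for $\Phi^*$. Hence they converge to $(t^*,\theta^*,m^*)$. The entropy and the third moments are lower semicontinuous, and the other terms of $\Phi^*$ are continuous. So the convergence of the values forces the third moments of $m_n$ to converge to those of $m^*$.

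We can write
\[q(m,m^*)=q(m_n,m^*)+\int f^{(n)}d(m-m_n)+q(m,m_n),\]
where $f^{(n)}\to0$ in $C^2_b$. Thus Lemma \ref{lem:frozen} applies at $(t_n,\theta_n,m_n)$, with $v=V(\theta_n,\cdot,m_n^2)$ and the test function $\varphi-|t-t^*|^2-\int f^{(n)}dm$. Call $\Res_n$ the left side of its conclusion. Using also the second order condition in $\theta$, we obtain
\[\Res_n\ge\beta\int\Delta_\theta\bW_n\cdot(x-y)\,dm_n-o(1)\ge\beta\Delta_\theta\psi+\beta\int\Delta_\theta V\cdot(x-y)\,dm_n-o(1).\]
This implies $\sigma\kappa\I_x(m_n)\le C+C\I_x(m_n)^{1/2}$, so $\I_x(m_n)$ is bounded. By Lemma \ref{lem:score}(ii), $\I_x(m^*)\le\liminf\I_x(m_n)$, and the terms of $\Res_n$ which are linear in $S^x$ converge. The remaining integrands have at most cubic growth, so their integrals converge too. This proves \eqref{visc}.
\end{proof}

\section{Necessity of the additional hypotheses}\label{sec:counter}
For general systems, a linear example shows that Hypotheses \ref{H1} and \ref{H2} do not imply global existence, whatever $\sigma$ and $\beta$ are. Let $J$ be the rotation by $\pi/2$ in $\R^2$, and take $F=Ju$, $G=Jx$, $W_0=0$. For $t<\pi/2$, system \eqref{FB} has a solution with $U_s=\tan(t-s)JX_s$. By Corollary \ref{cor:dec}, there is no monotone solution if $T\ge\pi/2$.

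This example is not a game, and its failure is a blow-up. The next ones are games for which \eqref{G} holds.

\begin{thm}\label{thm:counter}
Let $d=2$, $T=1$, $\sigma>0$, $\beta=0$ and $W_0=0$. There are Hamiltonians $H_0$ and $H_1$ such that the coefficients $(F,G)=(D_pH_\iota,-D_xH_\iota)$, $\iota\in\{0,1\}$, satisfy Hypotheses \ref{H1} and \ref{H2}, and \eqref{ME} has no monotone solution. Moreover, Hypothesis \ref{H3}(b) holds for $H_0$, and Hypothesis \ref{H4}(a) holds for $H_1$.
\end{thm}
\begin{proof}
We use the variable $s=1-t$, and a prime denotes $d/ds$. Let
\[k=s^5(1-s^2)^3,\qquad\eta=(1-s^2)^2(\cos s^2,\sin s^2),\qquad\xi=-kJ\eta,\]
\[v_1=\xi'-\iota k^2\eta,\qquad v_2=-\eta'-\iota\xi .\]
Since $\xi\cdot\eta=0$, we have $\xi'\cdot\eta=-\xi\cdot\eta'=2sk|\eta|^2$. Hence
\[\gamma:=v_1\cdot\eta=v_2\cdot\xi=k(2s-\iota k)|\eta|^2\ge s^6(1-s^2)^7 .\]
Moreover $|v_1|\le Cs^4(1-s^2)^4$. So $a=v_1/\sqrt\gamma$ extends continuously to $[0,1]$, and $a$, $v_1$, $v_2$ all vanish at $s=0$ and $s=1$. Let $\bar\mu$ be the mean of $\mu$. For $0<s<1$, let $\chi(s,\mu)$ be the projection of $v_2\cdot\bar\mu/\gamma$ onto $[-1,1]$. The products $\chi v_1$ and $\chi v_2$ extend continuously by $0$ at $s=0$ and $s=1$. Define
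\[H_\iota=\tfrac12(a\cdot p)^2-2\chi\,v_1\cdot p-\chi\,v_2\cdot x+\iota\big(\tfrac12k^2|p|^2-2kJ\bar\mu\cdot p-\tfrac12|x|^2\big)+(1-\iota)(|p|-1)_+^2 .\]

Hypothesis \ref{H2} is clear, and so is Hypothesis \ref{H3}(b) for $\iota=0$. The projection satisfies $\delta\chi\;v_2\cdot\E\delta X\ge\gamma(\delta\chi)^2$. With Jensen's inequality, this gives
\[\langle\delta\tilde A,\delta Z\rangle\ge\big(a\cdot\E\delta U-\sqrt\gamma\,\delta\chi\big)^2+\iota\big(\|\delta X\|-k\|\delta U\|\big)^2 .\]
This proves Hypothesis \ref{H1}. For $\iota=1$ it also proves Hypothesis \ref{H4}(a), with $c=\frac12$ and $L=1$.

Let $\Sigma=aa^T+\iota k^2I$, and let $P$ solve the Riccati equation $P'=P\Sigma P-\iota I$, $P(1)=0$. Since $\Sigma\ge0$, the solution exists on $[0,1]$, and $0\le P\le\iota(1-s)I$. Let $Y$ be the centred process given by $dY=-\Sigma PY\,ds+\sqrt{2\sigma}\,dB$, $Y_0=0$. For $r\in[-1,1]$ set
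\[X=r\xi+Y,\qquad U=r\eta+PY .\]
Along this process $\chi=r$. We also have $a(a\cdot\eta)=v_1$ and $kJ\xi=k^2\eta$, and $|U|\le1$ if $\iota=0$. Therefore
\[F=-r(v_1+\iota k^2\eta)+\Sigma PY=-r\xi'+\Sigma PY,\qquad G=r(v_2+\iota\xi)+\iota Y=-r\eta'+\iota Y .\]
The drift of $PY$ is $-\iota Y$, and $U_1=0$. So $(X,U)$ solves \eqref{FB} with horizon $1$ and $X_0=0$. But $U_0=(r,0)$ depends on $r$. By Corollary \ref{cor:dec}, there is no monotone solution.
\end{proof}

\section{Concluding remarks and future perspectives}
With non-degenerate idiosyncratic noise, the uniqueness of monotone solutions needs only continuity, linear growth and $L^2$-monotonicity. Existence needs more, but strict monotonicity and coercivity of $F$ in its last variable are enough.

Two questions remain open. The games of Theorem \ref{thm:counter} have time-dependent coefficients and no common noise. We do not know whether strict convexity can be dropped for autonomous games, or for games with $\beta>0$. Also, under Hypothesis \ref{H3}, Step 2 of Proposition \ref{prop:equi} uses that the coefficients do not depend on the law of $U$. That part of Theorem \ref{thm:exist} therefore does not extend as it stands to mean field games of controls.

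\end{document}
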